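\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\bar r}
\begin{document}
\title{Sharp isoperimetric inequalities for $r$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Join two $r$-element subsets of $\{1,\ldots,n\}$ if they share $r-1$ elements. We prove that the neighbourhood of a family of density $\alpha$ in this graph has density at least
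\[\Phi\Big(\Phi^{-1}(\alpha)+\frac{2}{1+\sqrt{r(n-r)/n}}\Big),\]
where $\Phi$ is the Gaussian distribution function. The constant $2$ is best possible. We also settle the conjecture, recorded by Bollob\'as and Leader, that balls have the smallest vertex-boundary. It holds up to an absolute constant factor for all $n$, $r$ and all sizes, and up to a factor $1+o(1)$ for all superpolynomial sizes. However, it is false, for every limiting ratio $r/n\to p\in(0,1)$.
\end{abstract}
\maketitle

\section{Introduction}
How small can the boundary of a set of prescribed size be? For a set $S$ of vertices in a graph, let $N(S)$ consist of the vertices at distance at most one from $S$, and let $b(S)=N(S)\setminus S$ be the {\em vertex-boundary} of $S$. The vertex-isoperimetric problem is to minimize $|b(S)|$ given $|S|$. The model result is Harper's theorem \cite{harper}, by which Hamming balls are optimal in the discrete cube.

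Much less is known for a single layer of the cube. Let $1\le r\le n-1$, and let $[n]^{(r)}$ be the family of $r$-element subsets of $[n]=\{1,\ldots,n\}$. We make it into a graph, the Johnson graph, by joining $x$ and $y$ when $|x\Delta y|=2$, and we write $\mu$ for the uniform probability measure on it. Put
\[\B_{k,\ell}=\{x\in[n]^{(r)}:\ |x\cap[k]|\ge\ell\}.\]
We call $\CC$ a {\em ball} if, after a permutation of $[n]$, we have $\emptyset\ne\B_{k,\ell}\subset\CC\subset\B_{k,\ell-1}$ for some $k$ and $\ell$. The following conjecture is recorded by Bollob\'as and Leader \cite{bl}.

\begin{conjecture}\label{conj}
For every non-empty $\A\subset[n]^{(r)}$, there is a ball $\CC$ with $|\CC|=|\A|$ and $|b(\CC)|\le|b(\A)|$.
\end{conjecture}

(The formulation in \cite{cek} also asks that $r\le k\le n-r$. We allow every $k$, both in our positive results and in our counterexamples.)

Christofides, Ellis and Keevash \cite{cek} proved that if $\mu(\A)=\alpha$, then
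\begin{equation}\label{eq:cek}
\mu(b(\A))\ge\frac15\sqrt{\frac{n}{r(n-r)}}\,\alpha(1-\alpha).
\end{equation}
This gives the conjecture up to a constant factor as long as $\alpha$ stays away from $0$ and $1$. Diego, Serra and Vena \cite{dsv} solved the problem exactly for $r=2$, and for certain sizes that are small compared with $n$. For fixed $r$ and $\alpha$, the asymptotic problem reduces to a theorem of Harper \cite{harper2} on Hamming graphs; see \cite[Section 2]{lwzz}. For a different notion of boundary, Talagrand's surface area, Chen, Chen and Zhang \cite{ccz} recently obtained bounds of the Gaussian order $\alpha\sqrt{\log(1/\alpha)}$ on balanced layers, up to constant factors.

Our first result is a Gaussian isoperimetric inequality with the optimal constant. Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function, and let $I=\varphi\circ\Phi^{-1}$.

\begin{theorem}\label{thm:gauss}
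Let $1\le r\le n-1$. If $\A\subset[n]^{(r)}$ and $\mu(\A)=\alpha\in(0,1)$, then
\[\mu(N(\A))\ge\Phi\Big(\Phi^{-1}(\alpha)+\frac{2}{1+\sqrt{r(n-r)/n}}\Big).\]
\end{theorem}

Our second result determines the order of the smallest boundary for all values of the parameters, and its asymptotic value for all superpolynomial sizes.

\begin{theorem}\label{thm:balls}\leavevmode
\begin{enumerate}
\item[(a)] There is an absolute constant $K$ such that for every non-empty $\A\subset[n]^{(r)}$, some ball $\CC$ has $|\CC|=|\A|$ and $|b(\CC)|\le K|b(\A)|$.
\item[(b)] For every $\eps>0$ there is $d=d(\eps)$ such that if $|\A|\ge n^d$, then $K$ may be replaced by $1+\eps$.
\item[(c)] If $\log\frac1{\alpha(1-\alpha)}=o(\min\{r,n-r\})$, then the minimum of $\mu(b(\A))$ over families of density $\alpha$ is
\[(2+o(1))\sqrt{\frac{n}{r(n-r)}}\,I(\alpha).\]
\end{enumerate}
\end{theorem}

Part (c) shows that the constant $2$ in Theorem \ref{thm:gauss} cannot be increased. Since $I(\alpha)\sim\alpha\sqrt{2\log(1/\alpha)}$ as $\alpha\to0$, it improves on (\ref{eq:cek}) in the dependence on $\alpha$ as well as in the constant.

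Our third result disproves Conjecture \ref{conj}, even for $r=n/2$. It also shows that the size condition in (b) is needed, and that $d(\eps)$ must tend to infinity as $\eps\to0$.

\begin{theorem}\label{thm:false}
For every $p\in(0,1)$ and $d\in\mathbb N$ there is $c>0$ with the following property. If $r/n\to p$, then for all large $n$ there is $\A\subset[n]^{(r)}$ with $|\A|\ge n^d$, such that every ball $\CC$ of size $|\A|$ satisfies
\[|b(\CC)|\ge(1+c)|b(\A)|.\]
\end{theorem}

The proof of Theorem \ref{thm:gauss} is inductive, as are those of (\ref{eq:cek}) and of Bobkov's inequality \cite{bobkov}. Instead of passing to sections, we follow the steps of a P\'olya urn which generates the gaps of a random set. For Theorem \ref{thm:balls} we view sets as lattice paths, in the spirit of Frankl \cite{frankl}. A maximal inequality shows that a compressed family with a small neighbourhood contains a path lying below two given lines, and we compare the family with a ball located where the lines meet. The families in Theorem \ref{thm:false} are disjoint unions of balls of two different shapes.

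We use the following notation and standard facts (see \cite{bollobas}). We write $\rr=n-r$ and $y_+=\max\{y,0\}$. The lower and upper shadows are denoted by $\partial^-$ and $\partial^+$, so $N(\A)=\partial^+\partial^-\A$. Taking complements is an isomorphism from $[n]^{(r)}$ to $[n]^{(\rr)}$ which sends balls to balls. A family is {\em left-compressed} if it is closed under replacing an element of a set by a smaller element not in the set. The usual left-compressions preserve sizes and inclusions, fix every $\B_{k,\ell}$, and do not increase $|N(\A)|$ (see \cite[Section 2]{dsv}). So in proving lower bounds, for general families or for balls, we may assume that the family is left-compressed.

\section{Proof of Theorem \ref{thm:gauss}}
We may assume that $r\ge n/2$ and that $\A$ is left-compressed. Then so is $\GG=\partial^-\A$. Identify an $(r-1)$-set $\{g_1<\dots<g_{r-1}\}$ with its vector of gaps $(g_1,g_2-g_1,\ldots,n+1-g_{r-1})$, which consists of $r$ positive integers with sum $n+1$.

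Let $\theta$ be a vector of $r$ positive integers with sum $|\theta|\le n+1$. Put $\theta_j$ tokens of colour $j$ in an urn, and repeatedly duplicate a uniformly random token until there are $n+1$. Let $P(\theta)$ be the probability that the final vector of colour counts belongs to $\GG$. Writing $e_j$ for the unit vectors, we have, for $|\theta|\le n$,
\begin{equation}\label{eq:urn}
P(\theta)=\sum_{j}\frac{\theta_j}{|\theta|}P(\theta+e_j),\qquad P(\theta+e_1)\le P(\theta+e_2)\le\dots\le P(\theta+e_r).
\end{equation}
The inequalities hold because recolouring one initial token and its descendants from $j$ to $j+1$ decreases $g_j$, and leaves the other elements unchanged.

If there are $r+1$ initial tokens, then the sizes of their lines of descent are uniformly distributed over the positive vectors with sum $n+1$. That is, they are the gaps of a uniformly random $r$-set $x$. Merging the first two gaps deletes $\min x$, and merging the last two deletes $\max x$. Hence, with $\mathbf 1=(1,\ldots,1)$,
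\[\mu(\A)\le P(\mathbf1+e_1),\qquad \mu(N(\A))\ge P(\mathbf1+e_r).\]
Put
\[\sigma_m=\sqrt{\frac{m(n-m)}{4n}},\qquad \delta_m=\frac1{\sigma_m+1/2}.\]
The theorem is therefore a consequence of the case $\theta=\mathbf 1$ of the following statement: if $r\le|\theta|=m\le n-1$, then
\begin{equation}\label{eq:ind}
P(\theta+e_r)\ge\Phi\big(\Phi^{-1}(P(\theta+e_1))+\delta_m\big).
\end{equation}
Here $\Phi^{-1}(0)=-\infty$ and $\Phi^{-1}(1)=\infty$.

We prove (\ref{eq:ind}) by downward induction on $m$. Let $\alpha_j=P(\theta+e_1+e_j)$ and $\beta_j=P(\theta+e_r+e_j)$. The key point is that $\alpha_r=\beta_1$. Calling this number $\gamma$, we get $\alpha_j\le\gamma\le\beta_j$ for all $j$ from (\ref{eq:urn}). If $\gamma=0$ then $P(\theta+e_1)=0$, and if $\gamma=1$ then $P(\theta+e_r)=1$. In both cases (\ref{eq:ind}) holds, and this covers $m=n-1$.

So let $m\le n-2$ and $\gamma=\Phi(c)$ with $c\in\mathbb R$. Put $D=\delta_{m+1}$ and $y_j=\max\{\Phi^{-1}(\alpha_j),c-D\}\in[c-D,c]$. By the induction hypothesis for $\theta+e_j$,
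\[\alpha_j\le\Phi(y_j),\qquad\beta_j\ge\Phi(y_j+D),\qquad y_1=c-D,\qquad y_r=c.\]
Let $Y=y_j$ with probability $\theta_j/m$, and let $\kappa=1/(m+1)$. By (\ref{eq:urn}), we have $P(\theta+e_1)\le F_0$ and $P(\theta+e_r)\ge F_1$, where
\begin{equation}\label{eq:F}
F_0=(1-\kappa)\E\Phi(Y)+\kappa\Phi(c-D),\qquad F_1=(1-\kappa)\E\Phi(Y+D)+\kappa\Phi(c+D).
\end{equation}
We compare these using the following proposition, which is proved below.

\begin{proposition}\label{prop:step}
Let $0<D<2$ and $0\le\kappa\le1$, let $Y$ be a random variable with values in $[c-D,c]$, and define $F_0,F_1$ by \textup{(\ref{eq:F})}. Then
\[\Phi^{-1}(F_1)-\Phi^{-1}(F_0)\ge D\Big(1-\frac{(D^2/8-\kappa)_+}{1-D^2/8}\Big).\]
\end{proposition}

Write $\sigma=\sigma_m$ and $\tau=\sigma_{m+1}$. The right-hand side above is at least $\delta_m$ precisely when
\begin{equation}\label{eq:need}
\frac{\big(1/8-\kappa(\tau+1/2)^2\big)_+}{\tau^2+\tau+1/8}\le\frac{\sigma-\tau}{\sigma+1/2}.
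\end{equation}
Since $n/2\le m\le n-2$, we have $n\ge4$, $\tau^2\ge3/16$ and $\sigma^2-\tau^2=\frac{2m+1-n}{4n}\in(0,\frac14]$. Also $\kappa(\tau+\frac12)^2\ge\kappa(\tau^2+\frac14)\ge\frac{n-m}{4n}$, so the numerator on the left of (\ref{eq:need}) is at most $(\sigma^2-\tau^2)/2$. Finally, as $\tau\ge3/8$,
\[(\sigma+\tau)(\sigma+\tfrac12)=\sigma^2+\sigma\tau+\tfrac{\sigma+\tau}2\le(\tau^2+\tfrac14)+(\tau^2+\tfrac18)+(\tau+\tfrac14)\le2(\tau^2+\tau+\tfrac18).\]
This gives (\ref{eq:need}), and with it the inductive step.

\begin{proof}[Proof of Proposition \ref{prop:step}]
Recall that $I''=-1/I$. For a random variable $W$ with values in an interval $[a,a+D]$, put
\[\Gamma=I(\E\Phi(W))-\E\varphi(W),\qquad\Delta=\Phi(a+D)-\Phi(a).\]
Then $\Gamma\ge0$ by concavity of $I$. We need two upper bounds. The first is a one-dimensional case of the isoperimetric inequality of Bakry and Ledoux \cite{bakry}.

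\begin{claim}\label{cl:one}
$\Gamma\le\frac{D^2/8}{1-D^2/8}\,I(\E\Phi(W))$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:one}]
Let $G(x)=\E\Phi(x+W)$, $g=G'$ and $\omega=\sqrt{1-D^2/4}$. The number $1+(\log g)''(x)$ is the variance of $W$ after reweighting by $\varphi(x+W)$, so it is at most $D^2/4$. Hence $J=g\circ G^{-1}$ satisfies $JJ''=(\log g)''\circ G^{-1}\le-\omega^2$. Both $I$ and $J$ tend to zero at $0$ and $1$. At a positive maximum of $\omega I-J$ we would have $(\omega I-J)''\ge-\omega/I+\omega^2/J>0$, which is impossible. So $J\ge\omega I$. Evaluating at $G(0)$ gives $\Gamma\le(1-\omega)I(\E\Phi(W))$, and $1-\omega=\frac{D^2/4}{1+\omega}\le\frac{D^2/4}{2-D^2/4}$.
\end{proof}

\begin{claim}\label{cl:two}
$\Gamma\le D\Delta/8$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:two}]
By symmetry, assume that $a+D/2\ge0$. Let $T$ be a standard Gaussian conditioned to lie in $[a,a+D]$, and let $\bar y=\E T$, so $\bar y\le a+D/2$. The chord of $I$ over $[\Phi(a),\Phi(a+D)]$ has slope $-\bar y$. By concavity, $\E\varphi(W)$ is at least the height of this chord at $\E\Phi(W)$. Therefore
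\[\Gamma\le\max_{a\le u\le a+D}\int_a^u(\bar y-y)\varphi(y)\,dy=\Delta\,\E(\bar y-T)_+=\Delta\,\PP(T<\bar y)\,\PP(T>\bar y)\,(m_+-m_-),\]
where $m_-$ and $m_+$ are the means of $T$ given $T<\bar y$ and given $T>\bar y$. It is enough to show that $m_+-m_-\le D/2$.

A standard Gaussian conditioned to lie in $[\xi-h,\xi+h]$ has mean $\xi-\psi(\xi,h)$, where $\psi(\xi,h)$ is the mean of the density proportional to $e^{\xi y-y^2/2}$ on $[-h,h]$. This increases with $\xi$. For $\xi\ge0$ it also increases with $h$, being the average of $y\tanh(\xi y)$ over $[0,h]$ with weight $\cosh(\xi y)e^{-y^2/2}$. Now $[\bar y,a+D]$ is at least as long as $[a,\bar y]$, and its centre is non-negative and larger by $D/2$. So it has the larger value of $\psi$, and $m_+-m_-\le D/2$.
\end{proof}

For $0\le x\le D$, let $W_x$ be the mixture of $Y+x$, $c-D+x$ and $c+x$ with weights $1-\kappa$, $\kappa(1-x/D)$ and $\kappa x/D$. It takes values in $[c-D+x,c+x]$. The function $F(x)=\E\Phi(W_x)$ has $F(0)=F_0$ and $F(D)=F_1$. Applying Claim \ref{cl:two} and then Claim \ref{cl:one} to $W_x$, we obtain
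\[F'=\E\varphi(W_x)+\frac{\kappa\Delta}D\ge I(F)-\Big(1-\frac{8\kappa}{D^2}\Big)\Gamma\ge I(F)\Big(1-\frac{(D^2/8-\kappa)_+}{1-D^2/8}\Big).\]
Since $(\Phi^{-1}\circ F)'=F'/I(F)$, integration proves the proposition, and hence Theorem \ref{thm:gauss}.
\end{proof}

\section{A maximal inequality for shadows}
In this section $\A\subset[n]^{(r)}$ is non-empty and left-compressed, $\rho=|N(\A)|/|\A|$, and $x$ is a uniformly random member of $\A$, viewed as a word of $r$ ones and $\rr$ zeros.

Let $U$ be the length of the initial run of ones in $x$, and $V$ the length of the final run of zeros. Exchanging one of these ones with one of these zeros gives a neighbour of $x$. We can recover $x$ from this neighbour by exchanging its first zero with its last one. Hence
\begin{equation}\label{eq:UV}
\E[UV]\le\rho.
\end{equation}
For $0\le k\le n$, let $s_k$ and $z_k$ be the numbers of ones and zeros among the first $k$ letters, and let $i_k$ and $w_k$ be the numbers of ones and zeros among the others. For an integer $t\ge1$, define
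\[u_t(x)=\max_k\frac{(s_k-t+1)_+}{z_k+t},\qquad v_t(x)=\max_k\frac{(w_k-t+1)_+}{i_k+t}.\]

\begin{lemma}\label{lem:max}
For $t\ge2$, we have $\E u_t\le\frac t{t-1}\E U$.
\end{lemma}
\begin{proof}
We adapt Burkholder's method of proving Doob's inequality \cite{burk}. Assume that $r\ge t$, as otherwise $u_t=0$. For $j\ge1$ let
\[f_j(s,z)=\frac{s(s-1)\cdots(s-j+1)}{(z+1)(z+2)\cdots(z+j)},\qquad\text{so that}\qquad\frac{(s-t+1)_+}{z+t}\le f_t^{1/t}\le f_1.\]
Reveal the letters of $x$ from right to left, and let $(s,z)$ count the unrevealed ones and zeros. Stop as soon as $s=0$ or $z=0$. Let $M$ be the largest value of $f_t^{1/t}$ so far. When we stop, $f_1=U$ and $M\ge u_t$.

At each stage, the unrevealed word is uniform on a left-compressed family, so its last letter is a one with probability $\pi\le s/(s+z)$. Since $f_j(s-1,z)=(1-j/s)f_j(s,z)$ and $f_j(s,z-1)=(1+j/z)f_j(s,z)$, the expected increment of $f_j$ is $j\gamma f_j$, where $\gamma=(1-\pi)/z-\pi/s\ge0$. Consider
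\[Q=(t-1)M+\frac{f_t}{M^{t-1}}-tf_1.\]
Initially $Q=t(f_t^{1/t}-f_1)\le0$. If $M$ is held fixed, the expected increment of $Q$ is $t\gamma(f_t/M^{t-1}-f_1)\le0$. Updating $M$ cannot increase $Q$, because as a function of $M$ it is smallest at $M=f_t^{1/t}$. So $\E Q\le0$ when we stop, and at that time $Q\ge(t-1)u_t-tU$.
\end{proof}

We next control both ends of the word at once.

\begin{lemma}\label{lem:weak}
For $t\ge2$ and $\Lambda\ge1$, each of the events $u_tv_1>\Lambda$ and $u_1v_t>\Lambda$ has probability at most $\frac t{t-1}\cdot\frac\rho\Lambda$.
\end{lemma}
\begin{proof}
Reversing and complementing all words preserves left-compression and interchanges $u_j$ with $v_j$, so we need only treat the first event. Each family $\{x\in\A:V\ge j\}$ is left-compressed. Applying Lemma \ref{lem:max} to these families, summing over $j\ge1$ and using (\ref{eq:UV}), we get $\E[u_tV]\le\frac t{t-1}\rho$.

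Now reveal $x$ from left to right. Given the first $k$ letters, the rest of $x$ is uniform on a left-compressed family $\F$. If $i_k\ge1$, the sum of $V$ over $\F$ equals $|\partial^+\F|$, since a set lies in $\partial^+\F$ exactly when deleting its largest element gives a member of $\F$. By double counting, $|\partial^+\F|\ge\frac{w_k}{i_k+1}|\F|$. So the conditional mean of $V$ is at least $w_k/(i_k+1)$, and this is also clear if $i_k=0$. Stop at the first $k$, if there is one, for which
\[\frac{w_k}{i_k+1}\cdot\max_{j\le k}\frac{(s_j-t+1)_+}{z_j+t}>\Lambda.\]
Then $\E[u_tV]$ is at least $\Lambda$ times the probability that we stop.

It remains to show that if we never stop, then $u_tv_1\le\Lambda$. Choose $k$ with $v_1=w_k/(i_k+1)$. For $j\le k$ we have $v_1(s_j-t+1)\le\Lambda(z_j+t)$. For $j>k$, the inequality $w_j\le v_1(i_j+1)$ gives $v_1(s_j-s_k)\le z_j-z_k\le\Lambda(z_j-z_k)$. Adding the inequality for $k$, we see that $v_1(s_j-t+1)\le\Lambda(z_j+t)$ for these $j$ too.
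\end{proof}

\begin{lemma}\label{lem:path}
Let $2\le r\le n/2$ and $t\ge2$. Some $x\in\A$ has $u_tv_1\le(1-1/t)^{-2}\rho$ and $u_1v_1\le9t\rho$.
\end{lemma}
\begin{proof}
We have $v_2\ge\frac{\rr-1}{r+2}\ge\frac14$. Also $\frac w{i+1}$ is at most $1$ if $w\le1$, and at most $4\frac{w-1}{i+2}$ if $w\ge2$. Hence $v_1\le4v_2$. By Lemma \ref{lem:weak}, the first required inequality fails with probability at most $1-1/t$, and the second with probability at most $8/(9t)$.
\end{proof}

\section{Proof of Theorem \ref{thm:balls}}
Throughout this section we assume, as we may, that $r\le n/2$. Given non-negative integers with $s+i=r$ and $z+w=\rr$, the {\em sphere} $(s,z,i,w)$ is the family of $r$-sets with exactly $s$ elements in $[k]$, where $k=s+z$. Its {\em size} and {\em ratio} are
\[L=\binom{s+z}s\binom{i+w}i,\qquad R=\frac{sw}{(z+1)(i+1)}.\]
The {\em next} sphere, moving outwards, is $(s-1,z+1,i+1,w-1)$, and has size $RL$. The ratios decrease as we move outwards.

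We first construct balls of every size with small neighbourhoods.

\begin{lemma}\label{lem:blocks}
Let $0\le h\le\min\{z,i\}$ and $0\le m\le L$. The sphere $(s,z,i,w)$ has a subfamily $\DD$ of size $m$ whose number of neighbours in the next sphere is at most
\[\frac{sw}{(z-h+1)(i-h+1)}\left(m+\binom{s+z-h}s\binom{w+i-h}w\right).\]
\end{lemma}
\begin{proof}
Label a set $x$ by the $h$ smallest elements of $[k]\setminus x$ and the $h$ smallest elements of $x\setminus[k]$. A given label is carried by $\binom{s'+z-h}{z-h}\binom{w'+i-h}{i-h}$ sets of the sphere, for some $s'\le s$ and $w'\le w$, and by $\frac{s'w'}{(z-h+1)(i-h+1)}$ times as many sets of the next sphere. Order the labels by increasing sum, breaking ties arbitrarily, and let $\DD$ consist of $m$ sets with the earliest labels. Passing to a neighbour in the next sphere either preserves the label or decreases its sum. So all such neighbours of $\DD$ carry labels used by $\DD$. At most one label is only partly used, and the bound follows.
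\end{proof}

\begin{lemma}\label{lem:ball}
Suppose that a sphere has size $L$ and ratio $R\ge1$, and let $L\le m\le\binom nr$. Then there is a ball $\CC$, with the same $k$, such that $|\CC|=m$ and $|N(\CC)|\le R(m+2L)$.
\end{lemma}
\begin{proof}
For $j\in\mathbb Z$, let $L_j$ be the size of the sphere $j$ steps outwards from the given one. The innermost non-empty sphere has size at most $L$, so balls of size $m$ with this $k$ exist. If $m\le\sum_{j\le0}L_j$, any of them has boundary at most $L_0+L_1\le2RL$. Otherwise, let $\CC$ consist of the spheres with $j<h$ and a part $\DD$ of sphere $h$, for the appropriate $h\ge1$. Choose $\DD$ by applying Lemma \ref{lem:blocks} to $(s-h,z+h,i+h,w-h)$, with this same $h$. Then
\[|N(\CC)|\le\sum_{j\le0}L_j+R\sum_{j=0}^{h-1}L_j+R(|\DD|+L)\le R(m+2L).\qedhere\]
\end{proof}

For small families we use the Kruskal--Katona theorem, which says that initial segments of the colex order minimize the lower shadow (see \cite{bollobas}). We also use Lov\'asz's form of it \cite[Problem 13.31]{lovasz}: a family of $\binom yk$ sets of size $k$, where $y\ge k$ is real, has a lower shadow of size at least $\binom y{k-1}$.

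\begin{lemma}\label{lem:small}
For each $d$ there is $c_d>0$ such that if $1\le|\A|\le n^d$, then $|N(\A)|\ge c_dn|\partial^-\A|\ge c_dr|\A|$.
\end{lemma}
\begin{proof}
Write $|\partial^-\A|=\binom{\rr+y}{\rr+1}$ with $y\ge1$. As $|\partial^-\A|\le n^{d+1}$ and $\rr\ge n/2$, the number $y$ is bounded in terms of $d$. Lov\'asz's bound, applied to the complements of the sets in $\partial^-\A$, gives $|N(\A)|\ge\frac{\rr+1}y|\partial^-\A|$. The second inequality is double counting.
\end{proof}

From now on we consider sequences of triples $(n,r,\A)$, and pass to subsequences freely. The main step is to find a suitable sphere.

\begin{proposition}\label{prop:sphere}
Suppose that $\log|\A|/\log n\to\infty$, and let $\rho=|N(\A)|/|\A|$. Then there is a sphere of size $o(|\A|)$ whose ratio lies between $1$ and $(1+o(1))\rho$.
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop:sphere}]
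We may assume that $\A$ is left-compressed. Note that $r\to\infty$, since $|\A|\le n^r$. Fix an integer $t\ge2$ and put $\eps=1/t$; implicit constants may depend on $t$. It is enough to find a sphere of size $o(|\A|)$ with ratio between $1$ and
\begin{equation}\label{eq:target}
(1+o(1))\frac{1+2\eps}{(1-\eps^2)(1-\eps)^4}\,\rho.
\end{equation}
Take $x$ from Lemma \ref{lem:path}, and set
\[v=\frac{v_1(x)}{1-\eps},\qquad\lambda=\frac{(1-\eps)^4v}\rho,\qquad g=t+\lceil t/\lambda\rceil.\]
Then $u_t(x)\le(1-\eps)/\lambda$ and $u_1(x)\le9t/\lambda$. Let $Z_h$ be the number of zeros before the $h$th one of $x$. By the definitions of $u_t$, $u_1$ and $v_1$, for $1\le h\le r$ we have
\begin{equation}\label{eq:lines}
Z_h\ge\lambda(h-g),\qquad Z_1+1\ge\frac\lambda{9t},\qquad\rr-Z_{r+1-h}\le(1-\eps)vh.
\end{equation}
Let $i\in\{0,\ldots,r\}$ be largest such that $\lfloor\lambda(r-i-g)_+\rfloor+vi\le\rr$; the value $i=0$ qualifies, as $Z_r\le\rr$. Put
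\[s=r-i,\qquad z=\lfloor\lambda(s-g)_+\rfloor,\qquad w=\rr-z,\]
and let $L$ and $R$ be the size and ratio of this sphere. Since $v_1(x)\ge\frac\rr{r+1}$ and $u_t(x)\ge\frac{r-t+1}{\rr+t}$, for large $r$ we have
\begin{equation}\label{eq:nondeg}
z\le\lambda s,\qquad w\ge vi,\qquad v\ge1,\qquad s\ge\eps r/2,\qquad w\ge\eps\rr/2.
\end{equation}
The maximality of $i$ gives $w<v(i+1)$, and the definition of $z$ gives $\lambda(s-t-1)<z+t+1$. Hence
\begin{equation}\label{eq:ratio}
\frac{(s-t-1)w}{(z+t+1)(i+1)}\le\frac v\lambda=(1-\eps)^{-4}\rho.
\end{equation}

\begin{claim}\label{cl:count}
$L=O(r^2|\A|)$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:count}]
As $\A$ is left-compressed, every integer sequence $0\le Y_1\le\dots\le Y_r$ with $Y_h\le Z_h$ for all $h$ gives a member $\{Y_h+h:h\in[r]\}$ of $\A$. We count those in which the first $s$ terms are at most $z$ and the last $i$ terms are at least $z$. The two parts can be chosen independently. We use the cycle lemma: every finite real sequence has a cyclic shift all of whose initial averages are at least the overall average, and one for which they are all at most the overall average.

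For the last $i$ terms, suppose that $i\ge1$. The differences $\rr-Y_r,\,Y_r-Y_{r-1},\,\ldots,\,Y_{s+1}-z$ form one of the $\binom{i+w}i$ sequences of $i+1$ non-negative integers with sum $w$. The number of these with last entry $j$ is non-increasing in $j$, so the last entry is at most $\eps w$ in a proportion at least $\eps$ of them. In that case the other $i$ entries have average at least $(1-\eps)v$. By the cycle lemma and (\ref{eq:lines}), there are at least $\frac\eps i\binom{i+w}i$ valid choices.

For the first $s$ terms, we show that there are $\Omega(r^{-1}\binom{s+z}s)$ choices. This is trivial if $z=0$, so suppose that $s'=s-g\ge1$ and $z=\lfloor\lambda s'\rfloor$. Let $z_0=\lceil\lambda/(9t)\rceil-1$, so $0\le z_0\le\min\{Z_1,z\}$. Choose $Y_1\le\dots\le Y_{g+1}\le z_0$ arbitrarily. For $1\le h<s'$ put $Y_{g+1+h}=z_0+Y'_h$, where $0\le Y'_1\le\dots\le Y'_{s'-1}\le z-z_0$ and $Y'_h\le\lambda h$. These choices are valid by (\ref{eq:lines}), since $z_0\le\lambda$. By the cycle lemma, their number is at least
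\[\binom{z_0+g+1}{g+1}\cdot\frac1{s'}\binom{z-z_0+s'-1}{s'-1}.\]
As $g+1\ge t+2$ and $z_0+1\ge(1+\lambda)/(10t)$, the first factor is $\Omega((1+\lambda)^{t+2})$. Moreover,
\[\frac{\binom{z-z_0+s'-1}{s'-1}}{\binom{z+s'-1}{s'-1}}\ge1-\frac{s'z_0}{z+1}\ge\frac12,\qquad
\frac{\binom{z+s}s}{\binom{z+s'-1}{s'-1}}=\prod_{h=s'}^s\Big(1+\frac zh\Big)\le(1+\lambda)^{g+1}\le e^t(1+\lambda)^{t+2}.\]
The claim follows.
\end{proof}

It remains to remove the factor $r^2$ by changing the sphere. We may assume that either $z\to\infty$ or $z$ is bounded.

Suppose that $z\to\infty$. Then $R\le(1+o(1))(1-\eps)^{-4}\rho$ by (\ref{eq:ratio}). Also $R\ge1$ eventually, by (\ref{eq:nondeg}): if $i\ge t$ then $R\ge(1-\eps)^2v/\lambda>1$, and if $i<t$ then $R=\Omega(r)$. Let $j=\lceil\eps^2z\rceil$, and pass to the sphere $(s,z-j,i,w+j)$. Since $j\le(2\eps+o(1))w$, its ratio lies between $R$ and (\ref{eq:target}). By (\ref{eq:nondeg}), we have $i/w\le\min\{1,(1-\eps)s/z\}$. So each of the $j$ unit changes divides the size by at least
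\[\frac{1+s/z}{1+i/w}\ge1+\frac{\eps s}{2z}\ge1+\frac{\eps^2r}{4z}.\]
The quantity $(1+\eps^2r/(4z))^{\eps^2z}$ is increasing in $z$, and so exceeds every fixed power of $r$ when $r,z\to\infty$. By Claim \ref{cl:count}, the new sphere has size $o(|\A|)$.

Suppose instead that $z$ is bounded. Then $\rho=\Omega(r\rr/(i+1))$ by (\ref{eq:ratio}). If $j=o(r)$ and $j^2/(i+1)\to\infty$, the sphere $(r-j,j,j,\rr-j)$ has ratio between $1$ and $o(\rho)$, and size $\binom rj\binom\rr j\le n^{2j}$. If $i$ is bounded, this size is $o(|\A|)$ provided that $j\to\infty$ slowly enough. If $i\to\infty$, take $j=\lfloor i^{2/3}\rfloor$. Since $w\sim\rr\ge i$,
\[\log\Big(r^2\binom rj\binom\rr j\Big)\le4j\log\frac{e\rr}j=o\Big(i\log\Big(1+\frac wi\Big)\Big)=o(\log L),\]
and the size is $o(|\A|)$ by Claim \ref{cl:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
For (b), we take a sequence with $\log|\A|/\log n\to\infty$, and must find balls $\CC$ of size $|\A|$ with $|b(\CC)|\le(1+o(1))|b(\A)|$. Let $\alpha=\mu(\A)$, $\zeta=\Phi^{-1}(\alpha)$ and $\sigma=\sqrt{r\rr/(4n)}=\Theta(\sqrt r)$. We may assume that one of three cases holds. The first does not use the assumption on $\log|\A|/\log n$, and also proves (c).

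\medskip\noindent{\em Case 1: $\log\frac1{\alpha(1-\alpha)}=o(r)$.} Here $\sigma\to\infty$ and $\zeta=o(\sigma)$, so Theorem \ref{thm:gauss} gives $\mu(b(\A))\ge(1-o(1))I(\alpha)/\sigma$.

Let $k=\lfloor n/2\rfloor$, let $\pi_j=\mu\{x:|x\cap[k]|=j\}$, and choose $s$ with $\sum_{j>s}\pi_j\le\alpha<\sum_{j\ge s}\pi_j$. Hoeffding's inequality \cite{hoeffding} gives $\min\{\alpha,1-\alpha\}\le e^{-2(s-rk/n)^2/r}$. So the corresponding sphere has $s\sim i\sim r/2$ and $z\sim w\sim\rr/2$. Apply Lemma \ref{lem:blocks} with $h\to\infty$ and $h=o(r)$, to get $\DD$ such that $\CC=\B_{k,s+1}\cup\DD$ has size $|\A|$. The fraction in that lemma is $1+o(1)$, and the product of binomial coefficients is at most $(\frac i{i+w})^hL=o(L)$. Hence $\mu(b(\CC))\le(1+o(1))\pi_s$.

It remains to check that $\sigma\pi_s\sim I(\alpha)$. The sequence $(\pi_j)$ is log-concave, and by the formula for the ratio of a sphere,
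\[\log(\pi_{j+1}/\pi_j)=-(1+o(1))(j-rk/n)/\sigma^2+O(\sigma^{-2})\qquad\text{when }j-rk/n=o(r).\]
Summing, and writing $y=|s-rk/n|/\sigma$, we obtain
\[\sigma\pi_s\sim\frac{e^{-(1+o(1))y^2/2}}{\sqrt{2\pi}},\qquad\min\{\alpha,1-\alpha\}\sim\sigma\pi_s\int_0^\infty e^{-yu-u^2/2}\,du=\sigma\pi_s\frac{\Phi(-y)}{\varphi(y)}.\]
If $y$ is bounded, these give $I(\alpha)\sim\varphi(y)\sim\sigma\pi_s$. If $y\to\infty$, they give $|\zeta|\sim y$, and so $I(\alpha)\sim y\min\{\alpha,1-\alpha\}\sim\sigma\pi_s$.

\medskip\noindent{\em Case 2: $\alpha\le e^{-\eta r}$ for a fixed $\eta>0$.} Now $|\zeta|=\Omega(\sigma)$ and $\varphi(\zeta)\ge|\zeta|\alpha$, so Theorem \ref{thm:gauss} gives
\begin{equation}\label{eq:expand}
|b(\A)|=\Omega(|\A|).
\end{equation}
By Proposition \ref{prop:sphere} and Lemma \ref{lem:ball}, some ball $\CC$ of size $|\A|$ has $|N(\CC)|\le(1+o(1))|N(\A)|$. By (\ref{eq:expand}), it has $|b(\CC)|\le(1+o(1))|b(\A)|$.

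\medskip\noindent{\em Case 3: $1-\alpha\le e^{-\eta r}$ for a fixed $\eta>0$.} Let $\A'=[n]^{(r)}\setminus N(\A)$, and let $m=\binom nr-|\A|=|\A'|+|b(\A)|$. If $|\A'|=o(m)$, any ball of size $|\A|$ will do, so assume that $m=O(|\A'|)$. We have $b(\A')\subset b(\A)$, so $|N(\A')|\le m$. Since $r\to\infty$, Lemma \ref{lem:small} shows that $\log|\A'|/\log n\to\infty$. Proposition \ref{prop:sphere} now gives a sphere with $L=o(|\A'|)$ and $1\le R\le(1+o(1))m/|\A'|=O(1)$. By Lemma \ref{lem:ball}, there is a ball $\CC'$ with
\[|\CC'|=\lfloor m/R-2L\rfloor\ge(1-o(1))|\A'|,\qquad|N(\CC')|\le m.\]
Let $\CC$ consist of $|\A|$ sets outside $N(\CC')$, with $|x\cap[k]|$ as small as possible. The outermost non-empty sphere has density at most $R/(R+1)$, while $\alpha\to1$. So $\CC$ contains this sphere, and is a ball with respect to $[n]\setminus[k]$. As $b(\CC)$ avoids $\CC'$,
\[|b(\CC)|\le m-|\CC'|\le|b(\A)|+o(|\A'|).\]
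By (\ref{eq:expand}) for $\A'$, we have $|\A'|=O(|b(\A)|)$. This proves (b).

\medskip
For (a), part (b) allows us to assume that $|\A|\le n^d$, where $d=d(1)$. Let $\CC$ be the initial segment of colex of size $|\A|$. It is a ball, as it lies between $\B_{k,r}$ and $\B_{k,r-1}$ for some $k\ge r$. By the Kruskal--Katona theorem and Lemma \ref{lem:small},
\[|b(\CC)|\le n|\partial^-\CC|\le n|\partial^-\A|\le|N(\A)|/c_d.\]
If $r\ge2/c_d$, then $|N(\A)|\le2|b(\A)|$ by the same lemma, and we are done. If $r<2/c_d$, we use (\ref{eq:cek}). For $\alpha\le1/2$ it gives $|N(\A)|=O(|b(\A)|)$, and for $\alpha>1/2$ it gives $\mu(b(\CC))\le1-\alpha=O(\mu(b(\A)))$.
\end{proof}

\section{Proof of Theorem \ref{thm:false}}
We may assume that $p\le1/2$. Let $\beta=(1-p)/p\ge1$. For $i,j\ge0$, put $\HH(i,j)=\B_{k,r-i}$ with $k=r+j-i$. This consists of the $r$-sets with at most $i$ elements outside $[k]$ or, equivalently, those missing at most $j$ elements of $[k]$. These two descriptions show that $\HH(i,j)$ is increasing in $j$ and in $i$. For fixed $i$ and $j$,
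\[|\HH(i,j)|\sim\frac{\rr^{\,i}r^j}{i!\,j!},\qquad N(\HH(i,j))=\HH(i+1,j+1).\]
Fix a large integer $q\ge d$, and let $S=(r\rr)^q/q!^2$ and $S'=Sr\rr/(q+1)^2$. For $|h|\le q$, the ball $\HH(q-h,q+h)$ has size $(m_h+o(1))S$, and its neighbourhood has size $(m_hc_h+o(1))S'$, where
\[m_h=\frac{\beta^{-h}\,q!^2}{(q-h)!\,(q+h)!},\qquad c_h=\frac{(q+1)^2}{(q+1)^2-h^2}.\]
Thus the shape $h=0$ is the most efficient. We will use many copies of it, together with one ball of a quite different shape.

Let $H\in[q]$ be an integer to be specified, and put $E_0=m_H(c_H-1)$. Choose an integer $M$ with $M(c_1-1)>E_0$. Let $\A$ be a disjoint union of $M$ copies of $\HH(q,q)$ and one copy of $\HH(q-H,q+H)$, obtained by permuting $[n]$. They can be made disjoint because each lies within a bounded distance of one vertex. For large $n$ we have $|\A|\ge n^d$, and
\begin{equation}\label{eq:A}
|\A|=(M+m_H+o(1))S,\qquad|N(\A)|\le(M+m_H+E_0+o(1))S'.
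\end{equation}
Let $\CC$ be a ball of the same size. Since $S=o(S')$, it suffices to show that
\begin{equation}\label{eq:goal}
|N(\CC)|\ge(M+m_H+E_1-o(1))S'
\end{equation}
for some $E_1>E_0$ depending only on $p$ and $d$.

We may assume that $\CC$ is left-compressed and that $\HH(i-1,j-1)\subset\CC\subset\HH(i,j)$, where $i,j\ge1$. As $|\CC|=O(n^{2q})$, the monotonicity of $\HH$ forces $i+j\le2q+2$.

Let $\omega=\lfloor n/\log n\rfloor$, $X=[r-\omega]$ and $Y=[n]\setminus[r+\omega]$. Divide $[n]^{(r)}$ into {\em classes} according to the set $x\setminus(X\cup Y)$ and the numbers $i'=|x\cap Y|$ and $j'=|X\setminus x|$. Each class is a copy of $Y^{(i')}\times X^{(j')}$. Its {\em successor} is obtained by increasing both $i'$ and $j'$ by one; distinct classes have distinct successors.

A class meeting $\CC$ has $i'\le i$ and $j'\le j$. It also has $i'+j'\le2q$. Indeed, a member $x$ of $\CC$ differs from $[r]$ in boundedly many places. So by left-compression we can move its $i'$ ones in $Y$ to almost any positions in $(r,r+\omega]$, and its $j'$ zeros in $X$ to almost any positions in $(r-\omega,r]$. This gives $|\CC|=\Omega(\omega^{i'+j'})$.

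Say that a class has {\em type $h$} if $(i',j')=(q-h,q+h)$, and is {\em small} if $i'+j'<2q$. The successor of a class of type $h$ is $(c_h+o(1))S'/S$ times as large as the class. For a small class the factor is at least $(1+1/q-o(1))S'/S$, because $(i'+1)(j'+1)\le q(q+1)$.

\begin{claim}\label{cl:shadow}
If $\CC$ has density $t>0$ in a class, then $N(\CC)$ has density at least $t$ in its successor. If the class has type $h$ with $|h|\le2$, then the latter density is at least $(1-O(1/n))f(t)$, where
\[f(t)=1-(1-t)^{1+1/(q+2)}.\]
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:shadow}]
The first statement is double counting. The second is a Kruskal--Katona type bound for a product; compare Bukh \cite{bukh}. We use Finner's inequality \cite{finner}: if events $B_\nu$ are determined by independent random variables, and each variable is involved in at most $\ell$ events, where $\ell\ge1$, then $\PP(\bigcap B_\nu)\le\prod\PP(B_\nu)^{1/\ell}$.

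Choose $i'+1$ elements of $Y$ and $j'+1$ elements of $X$, uniformly and independently. For each of the $(i'+1)(j'+1)$ ways to omit one element from each list, let $B_\nu$ be the event that what remains does not describe a member of $\CC$ in our class. Then $\PP(B_\nu)=1-t'$, where $t'=(1-O(1/n))t$. Each variable is involved in at most a proportion $\frac{q+2}{q+3}$ of the events. So some $B_\nu$ fails with probability at least $f(t')$. The probability that some $B_\nu$ fails and a list has a repetition is $O(t/n)$. Since $f(t')=f(t)-O(t/n)$ and $f(t)\ge t$, the claim follows.
\end{proof}

If no class of type $0$ meets $\CC$, then $|N(\CC)|\ge(c_1-o(1))(M+m_H)S'$, as $c_1\le1+1/q$. This gives (\ref{eq:goal}), by the choice of $M$.

Otherwise $i,j\ge q$, and so $i,j\le q+2$. Thus only types with $|h|\le2$ occur. Let the classes of these types have types $h_\nu$ and densities $t_\nu$, and let the small classes contain $yS$ members of $\CC$ in total. By (\ref{eq:A}) and Claim \ref{cl:shadow},
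\begin{equation}\label{eq:sum}
y+\sum_\nu m_{h_\nu}t_\nu=M+m_H+o(1),\qquad|N(\CC)|\ge(1-o(1))(M+m_H+E)S',
\end{equation}
where
\[E=\frac yq+\sum_\nu e_{h_\nu}(t_\nu),\qquad e_h(t)=m_h(c_hf(t)-t).\]

To bound $E$, we track the size modulo one. Let $\Psi(u)=\min\{\frac13\langle u\rangle,1-\langle u\rangle\}$, where $\langle u\rangle$ is the fractional part of $u$. This is the least cost of moving from $u$ to an integer, if moving down costs $1/3$ per unit and moving up costs $1$. So $\Psi$ is subadditive and $1$-Lipschitz, and $\Psi(u)\le u/3$ for $u\ge0$. In particular, (\ref{eq:sum}) gives
\begin{equation}\label{eq:sub}
y+\sum_\nu\Psi(m_{h_\nu}t_\nu)\ge\Psi(m_H)-o(1).
\end{equation}
The function $q(f(t)-t)$ is concave and vanishes at $0$ and $1$. Its value at $3/4$ tends to $\frac14\log4>\frac14$ as $q\to\infty$. So for large $q$ it is at least $\Psi(t)$ on $[0,1]$, and
\begin{equation}\label{eq:e}
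qe_h(t)\ge m_h\big(\Psi(t)+q(c_h-1)t\big).
\end{equation}
We now specify $H$. The limits below are as $q\to\infty$, and serve only to choose the constant $q$. Terms $o(1)$ still refer to $n\to\infty$.

\medskip\noindent{\em Case 1: $\beta>1$.} Choose $H\ge1$, independently of $q$, with $H^2\beta^{-H}<\frac12\beta^{-2}$. For fixed $h$ we have $m_h\to\beta^{-h}$ and $q^2(c_h-1)\to h^2$, so $q^2E_0\to H^2\beta^{-H}$.

If some class has $h_\nu\ne0$ and $t_\nu>3/4$, then $E\ge\frac34m_2(c_1-1)$ by (\ref{eq:e}). This bound exceeds $E_0$ for large $q$, since $q^2$ times it tends to $\frac34\beta^{-2}$. Otherwise, (\ref{eq:e}) gives $qe_{h_\nu}(t_\nu)\ge\Psi(m_{h_\nu}t_\nu)$ for every $\nu$. Then $E\ge\Psi(m_H)/q-o(1)$ by (\ref{eq:sub}). Since $\Psi(m_H)\to\frac13\beta^{-H}>0$, we have $\Psi(m_H)/q>E_0$ for large $q$.

\medskip\noindent{\em Case 2: $\beta=1$.} Take $H=\lfloor\sqrt{q\log(4/3)}\rfloor$. Then $m_H\to\frac34$ and $qE_0\to\frac34\log\frac43<0.22$. For $1\le|h|\le2$, both $1-m_h$ and $q(c_h-1)$ are asymptotic to $h^2/q$. So for large $q$ and $|h|\le2$, (\ref{eq:e}) gives
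\[qe_h(t)\ge0.9\big(\Psi(t)+(1-m_h)t\big)\ge0.9\,\Psi(m_ht).\]
By (\ref{eq:sub}), $qE\ge0.9\,\Psi(m_H)-o(1)$, and $0.9\,\Psi(m_H)\to0.225$.

\medskip
In both cases (\ref{eq:goal}) holds once $q$ is a sufficiently large constant. This proves Theorem \ref{thm:false}.\qed

\section{Conclusion}
Theorems \ref{thm:balls} and \ref{thm:false} leave open the asymptotic value of the smallest boundary for families of polynomial size. The last proof suggests that this is a kind of knapsack problem, and it is natural to ask whether disjoint unions of balls are always asymptotically optimal. Unions of several standard pieces also appear in Zeng's recent asymptotic solution \cite{zeng} of the edge-isoperimetric problem for fixed $r$.

Our counterexamples are sparse and have $r\to\infty$. We do not know whether Conjecture \ref{conj} holds exactly when $r$ is fixed and $n$ is large, or for families whose density is bounded away from $0$ and $1$.

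\end{document}
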